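\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\type}{type}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tm}{\widetilde{\M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\sm}{\smallsetminus}

\title[Flags, stressed hyperplanes and $\gamma$-positivity]{Flags of flats, stressed hyperplanes\\ and gamma-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the central results of Ferroni, Nasr and Vecchi on stressed hyperplanes. First, we show that relaxing a stressed hyperplane changes the Kazhdan--Lusztig, inverse Kazhdan--Lusztig and $Z$-polynomials of a matroid by amounts that depend only on the rank and on the size of the hyperplane, and we obtain the resulting formulas for paving matroids. A single comparison of chains of flats handles all three polynomials. Second, we show that sparse paving matroids are $\gamma$-positive. The proof rests on the binomial theorem and an averaging argument, and needs neither computer algebra nor Hodge theory.
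\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The Kazhdan--Lusztig theory of matroids began in 2016, when Elias, Proudfoot and Wakefield \cite{EPW} attached a polynomial $P_\M(t)$ to every matroid $\M$ through a recursion on its lattice of flats. Two companions followed: the $Z$-polynomial $Z_\M(t)$ of Proudfoot, Xu and Young \cite{PXY}, and the inverse Kazhdan--Lusztig polynomial $Q_\M(t)$ of Gao and Xie \cite{GX}. Formulas were found for uniform matroids \cite{GLXYZ,GX} and then for sparse paving matroids \cite{LNR,FV}.

In \cite{FNV}, Ferroni, Nasr and Vecchi reached all paving matroids. They introduced the relaxation of a stressed hyperplane and determined its effect on the three polynomials. Their proof compares the defining recursions term by term, for each polynomial in turn, after computing the effect on the Tutte and characteristic polynomials. The equivariant version of Karn, Nasr, Proudfoot and Vecchi \cite{KNPV} avoids the characteristic polynomial by using the palindromicity of $Z_\M(t)$, but still follows the relaxation inductively through the minors of $\M$. Ferroni and Schr\"oter \cite{FS} obtain the same formulas, among many others, from subdivisions of base polytopes and the valuativity of the invariants.

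It is also proved in \cite{FNV} that the $Z$-polynomial of a sparse paving matroid is $\gamma$-positive. That proof relies on a double-sum identity checked by computer, an appendix of estimates, and an inspection of the cases with at most $14$ elements. Ferroni, Matherne, Stevens and Vecchi \cite[Theorem 4.7]{FMSV} later extended the result to all matroids, using the deletion formula of Braden and Vysogorets \cite{BV} and the singular Hodge theory of \cite{BHMPW}. The real-rootedness theorem of Xie and Zhang for sparse paving matroids \cite{XZ} takes $\gamma$-positivity as an input.

\subsection{Outline and main results}

The three theorems below are due to Ferroni, Nasr and Vecchi. Our contribution lies in the proofs, which use no result of \cite{FNV}. Section \ref{sec:terminology} lists the facts that we assume.

A hyperplane $H$ of a matroid of rank $k$ is \emph{stressed} if each $k$-subset of $H$ is a circuit. Section \ref{sec:stressed} establishes the underlying construction.

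\begin{teo}[{\cite[Theorem 1.2]{FNV}}]\label{main1}
Let $H$ be a stressed hyperplane of a matroid $\M$ of rank $k$. The bases of $\M$, together with the $k$-subsets of $H$, are the bases of a matroid $\tm$, called the \emph{relaxation} of $\M$ at $H$.
\end{teo}

The main theorem is proved in Section \ref{sec:relax}. A hyperplane has at least $k-1$ elements, so for $k\geq 1$ and $h\geq k-1$ we set
\begin{align*}
p_{k,h}&=P_{\U_{k,h+1}}-P_{\U_{k-1,h}}, & z_{k,h}&=Z_{\U_{k,h+1}}-(1+t)Z_{\U_{k-1,h}},\\
q_{k,h}&=Q_{\U_{k,h+1}}-Q_{\U_{k-1,h}}, & g_{k,h}&=\gamma_{\U_{k,h+1}}-\gamma_{\U_{k-1,h}}.
\end{align*}
Here $\U_{k,n}$ is the uniform matroid of rank $k$ on $n$ elements, and $\gamma_\M$ is the $\gamma$-polynomial of $Z_\M$.

\begin{teo}[{\cite[Theorems 1.3, 1.4, 5.8 and Corollaries 4.2, 5.9]{FNV}}]\label{main2}
Let $(f,\delta)$ be any of the pairs $(P,p)$, $(Q,q)$, $(Z,z)$, $(\gamma,g)$, and let $\M$ be a matroid of rank $k\geq1$ on $n$ elements.
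\begin{enumerate}[\normalfont(a)]
\item If $\tm$ is the relaxation of $\M$ at a stressed hyperplane of size $h$, then
\[ f_{\tm}=f_\M+\delta_{k,h}.\]
\item If $\M$ is paving and has $\lambda_h$ hyperplanes of size $h$, then
\[ f_\M=f_{\U_{k,n}}-\sum_{h\geq k}\lambda_h\,\delta_{k,h}.\]
\end{enumerate}
\end{teo}

The idea is that each invariant is a sum over chains of flats, with weights depending only on ranks, and that every chain created or destroyed by the relaxation consists of subsets of $H$ followed by the ground set. The expansion over chains goes back to Wakefield \cite{W}; see also \cite{PXY}. The closest earlier argument is that of \cite{FS}, where this expansion is a step towards valuativity. We apply it directly, so that no polytopes, valuations or relaxations of minors are needed. A related computation, for the $\mathcal G$-invariant of a paving matroid, appears in \cite{FK}.

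Section \ref{sec:gamma} treats the positivity theorem.

\begin{teo}[{\cite[Theorem 5.16]{FNV}}]\label{main3}
The $\gamma$-polynomial of a sparse paving matroid has non-negative coefficients.
\end{teo}

We borrow from \cite{FMSV} the plan of deleting one element at a time. We derive the required case of the formula of \cite{BV} from the binomial theorem, and then average over the deleted element. After averaging, the inequality $(j-1)(j-2)\geq0$ for integers $j$ takes the place of Hodge theory. This method does not recover the theorem of \cite{FMSV} for arbitrary matroids. It does apply to thagomizer matroids, the other family for which \cite{FNV} resorts to a computer. We do not revisit the results of \cite{FNV} on tableaux and non-degeneracy.

\section{Terminology and conventions}\label{sec:terminology}

\subsection{Matroids and paving matroids}

We follow \cite{Oxley}. The ground set of $\M$ is $E$ and its lattice of flats is $\LL(\M)$. We write $\M|S$, $\M\sm S$ and $\M/S$ for restriction, deletion and contraction. A matroid of rank $k$ is \emph{paving} if every set with fewer than $k$ elements is independent. It is \emph{sparse paving} if, in addition, every dependent $k$-set is a hyperplane; in that case no hyperplane has more than $k$ elements. Both classes are closed under minors.

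\subsection{The Kazhdan--Lusztig invariants}

Call a polynomial $f$ \emph{$d$-palindromic} if $t^df(t^{-1})=f(t)$, and write $[t^i]f$ for its coefficient of $t^i$. We use the following standard facts about a matroid $\M$ of rank $k$. The first three may be taken as the definition of $P$, $Q$ and $Z$.
\begin{enumerate}
\item[(K1)] $P_\M=Q_\M=1$ if $E=\varnothing$, and $P_\M=Q_\M=0$ if $\M$ has a loop. If $k>0$, then $\deg P_\M<k/2$ \cite[Theorem 2.2]{EPW}.
\item[(K2)] $Z_\M=\sum_{F\in\LL(\M)}t^{\rk F}P_{\M/F}$ is $k$-palindromic \cite[Proposition 2.3]{PXY}.
\item[(K3)] If $\M$ is loopless and $k>0$, then $\sum_{F\in\LL(\M)}(-1)^{k-\rk F}Q_{\M|F}P_{\M/F}=0$ \cite[Theorem 1.3]{GX}.
\item[(K4)] Adding a coloop preserves $P_\M$ and $Q_\M$, and hence multiplies $Z_\M$ by $1+t$ \cite[Proposition 2.7]{EPW}, \cite[Lemma 3.1]{GX}.
\end{enumerate}
For loopless $\M$ the three polynomials depend only on $\LL(\M)$.

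The polynomials $t^j(1+t)^{k-2j}$ with $0\leq j\leq k/2$ form a basis of the $k$-palindromic polynomials. If $Z_\M=\sum_j\gamma_j\,t^j(1+t)^{k-2j}$, the \emph{$\gamma$-polynomial} of $\M$ is $\gamma_\M=\sum_j\gamma_jt^j$. Its constant term is $[t^k]Z_\M=1$. We call $\M$ \emph{$\gamma$-positive} if every $\gamma_j$ is non-negative.

\section{Stressed hyperplanes and their relaxation}\label{sec:stressed}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $B_1,B_2$ belong to the enlarged family and let $x\in B_1\sm B_2$. As $B_1$ is a basis or a circuit of $\M$, the set $I=B_1\sm\{x\}$ is independent in $\M$ and spans a hyperplane $G$. If some $y\in B_2$ lies outside $G$, then $I\cup\{y\}$ is a basis of $\M$. Otherwise $B_2\subseteq G$. Then $B_2$ is not a basis of $\M$, so it is a circuit spanning $H$. Hence $G=H$, and $I\cup\{y\}$ is a $k$-subset of $H$ for any $y\in B_2\sm I$. In both cases $y\in B_2\sm B_1$, so the exchange axiom holds.
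\end{proof}

\begin{lem}[{cf.\ \cite[Section 3.2]{FNV}}]\label{lem:flats}
The matroids $\M$ and $\tm$ have the same flats in each rank up to $k-2$. The hyperplanes of $\tm$ are those of $\M$, with $H$ replaced by all of its $(k-1)$-subsets.
\end{lem}

\begin{proof}
The two matroids have the same independent sets of size at most $k-1$, which gives the first claim. The hyperplanes are the closures of the independent $(k-1)$-sets $I$, and these include all $(k-1)$-subsets of $H$. If $I\not\subseteq H$, no new basis contains $I$, so its closure is unchanged. If $I\subseteq H$, its closure in $\M$ is $H$, while in $\tm$ every element outside $I$ completes it to a basis, so that $I$ is closed.
\end{proof}

\section{Relaxations from the perspective of flags}\label{sec:relax}

\subsection{Sums over flags}

A \emph{flag} of a loopless matroid is a chain of flats $\varnothing=F_0\subsetneq\cdots\subsetneq F_r=E$, not necessarily maximal. Its \emph{type} is $(a_1,\ldots,a_r)$, where $a_i=\rk F_i-\rk F_{i-1}$. Wakefield \cite{W} gives an explicit form of the next lemma for $P$. We need only the existence of the weights, which is much easier.

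\begin{lem}\label{lem:flags}
For each $f\in\{P,Q,Z\}$ there are polynomials $w_f(a_1,\ldots,a_r)\in\mathbb Z[t]$ such that, for every loopless matroid $\M$,
\[ f_\M=\sum_{\Phi\text{ flag of }\M}w_f(\type\Phi).\]
\end{lem}

\begin{proof}
The linear map $\theta_k(\sum_i c_it^i)=\sum_{0\leq i<k/2}(c_{k-i}-c_i)t^i$ annihilates the $k$-palindromic polynomials and negates those of degree less than $k/2$. In rank $k>0$, (K1) and (K2) therefore give
\[ P_\M=\theta_k(Z_\M-P_\M)=\sum_{\varnothing\neq F\in\LL(\M)}\theta_k\big(t^{\rk F}P_{\M/F}\big).\]
A flag through $F$ is the same thing as a flag of $\M|F$ followed by a flag of $\M/F$. Give the empty type weight $1$. By induction on the rank, the last equation, (K2) and (K3) show, respectively, that we may take
\begin{align*}
w_P(a_1,\ldots,a_r)&=\theta_{a_1+\cdots+a_r}\big(t^{a_1}w_P(a_2,\ldots,a_r)\big),\\
w_Z(a_1,\ldots,a_r)&=w_P(a_1,\ldots,a_r)+t^{a_1}w_P(a_2,\ldots,a_r),\\
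w_Q(a_1,\ldots,a_r)&=-\sum_{s=0}^{r-1}(-1)^{a_{s+1}+\cdots+a_r}\,w_Q(a_1,\ldots,a_s)\,w_P(a_{s+1},\ldots,a_r).\qedhere
\end{align*}
\end{proof}

\subsection{Relaxations and paving matroids}

\begin{proof}[Proof of Theorem \ref{main2}]
The statements for $\gamma$ follow from those for $Z$ by linearity, so let $f\in\{P,Q,Z\}$. Put $\N=\U_{k-1,h}\oplus\U_{1,1}$. The first summand is a stressed hyperplane of $\N$, and relaxing it gives $\U_{k,h+1}$. Thus (K4) says that
\[\delta_{k,h}=f_{\widetilde\N}-f_\N.\]
For (a) it suffices to show that $f_{\tm}-f_\M$ depends only on $k$ and $h$.

If $h=k-1$, then $\tm=\M$. If $h\geq k=1$, then $H$ is the set of loops and $\tm=\U_{1,n}$, so the difference is $1$, $1$, $0$ for $P$, $Q$, $Z$ respectively. Now let $h\geq k\geq2$. The flat $H$ contains all loops and $\M|H\cong\U_{k-1,h}$. So $\M$ is loopless, and its flats strictly below $H$ are the subsets of $H$ with at most $k-2$ elements. By Lemma \ref{lem:flats}, the two matroids have the same flags, with the same types, except for
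\begin{align}
\varnothing=S_0\subsetneq\cdots\subsetneq S_i\subsetneq H\subsetneq E&\qquad\text{in }\M,\label{eq:lost}\\
\varnothing=S_0\subsetneq\cdots\subsetneq S_i\subsetneq A\subsetneq E&\qquad\text{in }\tm.\label{eq:gained}
\end{align}
Here $S_0,\ldots,S_i$ and $A$ range over subsets of $H$ with $|S_i|\leq k-2$ and $|A|=k-1$, and the ranks along either chain are $|S_0|,\ldots,|S_i|,k-1,k$. The number of such chains of each type depends only on $k$ and $h$. By Lemma \ref{lem:flags}, so does $f_{\tm}-f_\M$.

For $k=1$, part (b) is part (a). Let $\M$ be paving of rank $k\geq2$. The flags containing no hyperplane are the same in $\M$ and in $\U_{k,n}$. Each $(k-1)$-set lies in exactly one hyperplane of $\M$. Hence, as $H$ runs over the hyperplanes of $\M$, the chains \eqref{eq:lost} list each remaining flag of $\M$ once, and the chains \eqref{eq:gained} list each remaining flag of $\U_{k,n}$ once. By (a), each $H$ contributes $\delta_{k,|H|}$ to $f_{\U_{k,n}}-f_\M$, and $\delta_{k,k-1}=0$.
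\end{proof}

\begin{ex}
In rank $3$, the weights $w_P$ of the types $(3)$, $(1,2)$, $(2,1)$, $(1,1,1)$ are $1$, $-t$, $t$, $0$. A relaxation keeps the points and trades one line for $\binom h2$ lines, so $p_{3,h}=\big(\binom h2-1\big)t$.
\end{ex}

\section{Positivity of \texorpdfstring{$\gamma$}{gamma}-polynomials}\label{sec:gamma}

\subsection{Palindromicity and the binomial theorem}

Let $\KK$ be a non-empty finite family of sets that is closed under taking subsets. For a function $R\colon\KK\to\mathbb Z[t]$ and a polynomial $x$, define
\[ (D_xR)(S)=\sum_{S\subseteq T\in\KK}x^{|T\sm S|}R(T).\]
The binomial theorem gives $D_xD_y=D_{x+y}$. Call $R$ \emph{$k$-symmetric} if each $R(S)$ is $(k-|S|)$-palindromic. Since $1+t$ is $1$-palindromic, $D_{-1-t}$ preserves this property.

\begin{lem}\label{lem:binomial}
Suppose that $\deg R(S)\leq(k-|S|)/2$ for all $S\in\KK$, and that $D_tR$ is $k$-symmetric. Then
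\[ (D_tR)(\varnothing)=\sum_{j\geq0}\Bigg(\sum_{\substack{S\in\KK\\|S|=k-2j}}[t^j]R(S)\Bigg)\,t^j(1+t)^{k-2j}.\]
\end{lem}

\begin{proof}
Let $C=D_{-1}R=D_{-1-t}D_tR$. By the first expression, $C(S)$ differs from $R(S)$ only in degrees less than $(k-|S|)/2$, so $\deg C(S)\leq(k-|S|)/2$. By the second, $C(S)$ is $(k-|S|)$-palindromic. Only its middle term can survive. That is, $C(S)=\big([t^j]R(S)\big)t^j$ if $k-|S|=2j$, and $C(S)=0$ if $k-|S|$ is odd. Now evaluate $D_tR=D_{1+t}C$ at $\varnothing$.
\end{proof}

Symmetric functions come from (K2): if $S$ is independent in a matroid $\M$ of rank $k$, then
\begin{equation}\label{eq:ZS}
Z_{\M/S}=\sum_{S\subseteq F\in\LL(\M)}t^{\rk F-|S|}P_{\M/F}
\end{equation}
is $(k-|S|)$-palindromic. Our first application is the paving case of the deletion formula \cite[Theorem 2.8]{BV}.

\begin{prop}\label{prop:deletion}
Let $\M$ be paving of rank $k$, let $e\in E$ not be a coloop, and let $1\leq j\leq k/2$. Then
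\[ [t^j]\big(\gamma_\M-\gamma_{\M\sm e}\big)=\sum_{\substack{e\in T\subseteq E\\|T|=k-2j+1}}[t^{j-1}]P_{\M/T}.\]
\end{prop}

\begin{proof}
Let $\KK$ consist of the subsets of $E\sm e$ with at most $k-2$ elements, and put
\[ R(S)=P_{\M/S}-P_{(\M\sm e)/S}+t\,P_{\M/(S\cup e)}.\]
We claim that $(D_tR)(S)=Z_{\M/S}-Z_{(\M\sm e)/S}$. Expand the right side by \eqref{eq:ZS}. A flat $F$ of $\M$ with $|F\sm e|\geq k-1$ is a hyperplane or $E$, and in either case $F\sm e$ spans it. Thus $F\mapsto F\sm e$ is a rank-preserving bijection from these flats to the flats of $\M\sm e$ with at least $k-1$ elements. Their terms cancel, since $P=1$ for loopless matroids of rank at most $1$. The remaining flats of $\M\sm e$ are the sets $T\in\KK$. Those of $\M$ are the sets $T\in\KK$ and some of the sets $T\cup e$. When $T\cup e$ is not a flat, $\M/(T\cup e)$ has a loop and $P_{\M/(T\cup e)}=0$. The claim follows.

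By (K1), $\deg R(S)\leq(k-|S|)/2$, and $[t^j]R(S)=[t^{j-1}]P_{\M/(S\cup e)}$ when $|S|=k-2j$. Apply Lemma \ref{lem:binomial}.
\end{proof}

\subsection{One coefficient for uniform matroids}

The following is a special case of the formulas in \cite{GLXYZ,GX}, but the same device proves it quickly.

\begin{lem}\label{lem:uniform}
Let $j,m\geq1$ and $r=2j-1$. Then
\[ \tau_{j,m}:=[t^{j-1}]P_{\U_{r,r+m}}=\binom{r+m}{r}\binom rj\frac{m}{(m+j-1)(m+j)}.\]
\end{lem}

\begin{proof}
Put $n=r+m$ and $\U=\U_{r,n}$. Let $\KK$ consist of the sets with fewer than $r$ elements, and let $R(S)=P_{\U/S}$. By \eqref{eq:ZS}, the function $S\mapsto(D_tR)(S)+t^{r-|S|}$ is $r$-symmetric. Apply $D_{-1-t}$, evaluate at $\varnothing$, and add $\binom nr(-1-t)^r$. We find that $(D_{-1}R)(\varnothing)+W$ is $r$-palindromic, where
\begin{align*}
W&=\sum_{a=0}^r\binom na(-1-t)^at^{r-a}=[u^r]\frac{\big((1-tu)-u\big)^n}{1-tu}\\
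&=(-1)^r\sum_{i=0}^r\binom n{r-i}\binom{m+i-1}{i}t^i=-\binom nr\sum_{i=0}^r\binom ri\frac m{m+i}\,t^i.
\end{align*}
By (K1), $(D_{-1}R)(\varnothing)$ is $\tau_{j,m}t^{j-1}$ plus terms of lower degree. Equating the two middle coefficients gives $\tau_{j,m}=[t^j]W-[t^{j-1}]W$. This is the stated value, because $\binom r{j-1}=\binom rj$.
\end{proof}

\subsection{Sparse paving matroids}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\M$ be sparse paving of rank $k$ on $n=k+m$ elements. We induct on $n$. If $k\leq1$, then $\gamma_\M=1$, and if $e$ is a coloop, then $\gamma_\M=\gamma_{\M\sm e}$. So assume that $k\geq2$ and that $\M$ has no coloops; in particular $m\geq1$. Fix $1\leq j\leq k/2$ and put $r=2j-1$. Summing Proposition \ref{prop:deletion} over $e$ gives
\[ n\,[t^j]\gamma_\M=\sum_{e\in E}[t^j]\gamma_{\M\sm e}+(k-r)\sum_{|T|=k-r}[t^{j-1}]P_{\M/T}.\]
By induction, it is enough to show that the terms of the last sum have non-negative average.

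Let $\rho$ be the proportion of $k$-sets that are dependent. Two dependent $k$-sets cannot share $k-1$ elements, since both would be the closure of their intersection. So at most one of the $m+1$ $k$-sets containing a given $(k-1)$-set is dependent, and likewise for the $k+1$ $k$-sets inside a given $(k+1)$-set. Averaging yields the familiar bound (see \cite{LNR})
\begin{equation}\label{eq:rho}
\rho\leq\frac1{\max\{k,m\}+1}\leq\frac1{\max\{2j,m\}+1}.
\end{equation}

Each $\M/T$ is sparse paving of rank $r$ on $r+m$ elements. Let $\lambda_T$ be its number of dependent $r$-sets. Since $[t^{j-1}]P_{\U_{r-1,r}}=0$ by (K1), Theorem \ref{main2}(b) gives
\[ [t^{j-1}]P_{\M/T}=\tau_{j,m}-\lambda_T\,\tau_{j,1}.\]
An $r$-set $X\subseteq E\sm T$ is dependent in $\M/T$ exactly when the $k$-set $T\cup X$ is dependent in $\M$, and all $k$-sets arise equally often as $T\cup X$. Thus $\lambda_T$ has average $\rho\binom{r+m}r$. By Lemma \ref{lem:uniform}, the average of $[t^{j-1}]P_{\M/T}$ is
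\[ \binom{r+m}r\binom rj\left(\frac m{(m+j-1)(m+j)}-\frac{2\rho}{j+1}\right).\]
In view of \eqref{eq:rho}, it remains to check that
\[ \varphi(m):=\frac{(m+j-1)(m+j)}{m\,(\max\{2j,m\}+1)}\leq\frac{j+1}2.\]
On $[1,2j]$ we have $\varphi(m)=\frac1{2j+1}\big(m+2j-1+\frac{j(j-1)}m\big)$, which is convex. On $[2j,\infty)$ we have $\varphi(m)=\big(1+\frac{j-1}m\big)\big(1+\frac{j-1}{m+1}\big)$, which is non-increasing. So the maximum of $\varphi$ is one of
\[ \varphi(1)=\frac{j(j+1)}{2j+1}\qquad\text{and}\qquad\varphi(2j)=\frac{j+1}2-\frac{(j-1)(j-2)}{2j+1},\]
and neither exceeds $(j+1)/2$.
\end{proof}

\subsection{Other families and further consequences}

The three theorems are now proved. The list of $\gamma$-positive matroids in \cite[Theorem 1.9]{FNV} also contains projective geometries, fans, wheels and whirls, which are handled there by quoting real-rootedness theorems \cite[Proposition 5.5]{PXY}, \cite[Theorem 1.7]{LXY}. It contains as well the graphs $K_{2,n}$, which are reduced to thagomizer matroids by quoting \cite{BV}. We have nothing to add to those deductions, but the thagomizer case itself can now be done by hand.

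\begin{prop}
The thagomizer matroid $\T_n$, that is, the graphic matroid of $K_{1,1,n}$, is $\gamma$-positive.
\end{prop}

\begin{proof}
Write $P_n$ and $Z_n$ for the polynomials of $\T_n$, which has rank $n+1$. Its ground set consists of an edge $e$ and $n$ pairs, each forming a triangle with $e$. The flats containing $e$ are the unions of $e$ with some pairs, and their contractions have Boolean lattices of flats, so that $P=1$. The other flats form the family $\KK_n$ of sets $S$ that avoid $e$ and meet each pair at most once. For these, $\T_n/S$ simplifies to $\T_{n-|S|}$. Hence
\begin{equation}\label{eq:thag}
Z_n=t(1+t)^n+\sum_{S\in\KK_n}t^{|S|}P_{n-|S|}.
\end{equation}
For $S\in\KK_n$ write $a=n-|S|$. The members of $\KK_n$ containing $S$ form a copy of $\KK_a$. So, with $R(S)=P_a$, the function $S\mapsto t(1+t)^a+(D_tR)(S)=Z_a$ is $(n+1)$-symmetric. Applying $D_{-1-t}$ shows that $(-1)^nt(1+t)^n+(D_{-1}R)(\varnothing)$ is $(n+1)$-palindromic. For $n=2i$, the two middle coefficients give $[t^i]P_{2i}=\binom{2i}i-\binom{2i}{i-1}>0$, as in \cite{Gedeon}.

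Next let $R'(S)=P_{a+1}+(t-1)P_a$. Splitting the sum \eqref{eq:thag} for $Z_{a+1}$ according to the last pair gives $(D_tR')(S)=Z_{a+1}-(1+t)Z_a$. By Lemma \ref{lem:binomial} with $k=n+2$, the coefficient $[t^j](\gamma_{\T_{n+1}}-\gamma_{\T_n})$ is a non-negative multiple of $[t^{j-1}]P_{2j-2}$ for each $j\geq1$. Since $\gamma_{\T_0}=1$, we are done.
\end{proof}

\begin{obs}
Theorems 1.5 and 1.8 of \cite{FNV} follow from Theorem \ref{main2} once the correction terms are known to have non-negative coefficients. For $k=1$ they are $0$ or $1$. For $h\geq k\geq2$, the matroids $\U_{k,h+1}$ and $\U_{k-1,h}$ have the same corank $m\geq1$, so the question is one of monotonicity in $k$. For $j\geq1$, repeated use of Proposition \ref{prop:deletion} gives
\[ [t^j]\gamma_{\U_{k,k+m}}=\sum_{a=1}^m\binom{k+a-1}{2j+a-1}\tau_{j,a},\]
which is equivalent to a formula of Wu, Xie and Zhang (see \cite[Section 2.1]{XZ}). It is non-decreasing in $k$, which settles $g_{k,h}$ and hence $z_{k,h}$. For $p_{k,h}$ and $q_{k,h}$ we quote from \cite{GLXYZ} and \cite[Theorem 3.3]{GX} that $P_{\U_{k,k+m}}(0)=1$ and
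\begin{align*}
[t^i]P_{\U_{k,k+m}}&=\binom{k+m}i\sum_{a=0}^{m-1}\binom{a+i-1}a\frac1{k-i}\binom{k+a-i}{a+i+1}&&(1\leq i<k/2),\\
[t^i]Q_{\U_{k,k+m}}&=\binom{k+m}k\binom ki\frac m{m+i}\cdot\frac{k-2i}{m+k-i}&&(0\leq i<k/2),
\end{align*}
all higher coefficients being zero. In the first formula, $k-i$ cancels a factor of the numerator $(k+a-i)\cdots(k-2i)$ of the last binomial coefficient. After this cancellation, every factor in both formulas is positive and non-decreasing in $k$.
\end{obs}

\end{document}
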